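\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{\bf Half-Price Information:\\ Randomized Evaluation of Priced AND/OR Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An evaluator pays to read the leaves of an AND/OR tree and is compared with the cheapest proof of the tree's value. If the largest minimal proof has $\mu$ leaves, the best deterministic competitive ratio is $\mu$. The best randomized ratio was known to lie between $(\mu+1)/2$ and $5\mu/6$. We prove the upper bound $\bigl(\sqrt{(\mu+1)/2}+n^{1/4}\bigr)^2$ for trees with $n$ leaves. This closes the gap asymptotically unless $\mu$ is within a constant factor of its minimum possible value $\sqrt n$. In particular, it closes the gap for almost all gate assignments on every binary tree. The bound rests on an exact solution, for every tree, of the problem of proving a value that is known in advance. For the remaining trees we lower the upper bound to $3\mu/4$ but do not close the gap.
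\end{abstract}

\section{Introduction}

Many decisions rest on a logical combination of facts that are costly to check. A loan may be approved if the applicant has collateral, or has both a steady income and a clean record. Someone who knew all the facts could justify the decision by buying only the cheapest sufficient evidence. Someone who does not must also pay for checks that turn out to be useless. How much of this waste is unavoidable?

The standard framework for this question is the priced-information model of \citet{charikar}. A Boolean function is given as a tree of AND and OR gates, each leaf has a price, and a strategy is judged by the worst-case ratio of its cost to that of the cheapest proof. Let $\mu$ be the largest number of leaves in a minimal proof of either value. Charikar et al.\ show that the best deterministic ratio, over worst-case prices, is exactly $\mu$. The power of randomization was left open. A simple lower bound is $(\mu+1)/2$, and \citet{laber} obtained the upper bound $5\mu/6$. To our knowledge, neither bound has since been improved.

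The lower bound comes from a needle in a haystack: one of $\mu$ equally priced leaves is decisive, and the evaluator finds it about halfway through. The open problem is whether nested gates and unequal prices allow anything worse.

We approach the problem with the method that \citet{auster} develop for robust search among boxes. They first compute a vector of expected outcomes that leaves the adversary indifferent about where to hide the needle. They then use a polyhedral theorem to implement that vector by a lottery. In a tree, the needle is an entire proof, and different proofs overlap. We therefore equalize across proofs and implement the target by a lottery over proofs.

Our first result concerns certification, where the ratio is measured only on inputs of one value. Here the needle in the haystack is exactly the worst case for every tree. If the largest minimal proof of falsity has $\ell$ leaves, the optimal ratio on true inputs is $(\ell+1)/2$. The symmetric statement holds for false inputs.

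The main difficulty is that the evaluator does not know which value she has to prove. Running both certification strategies side by side can double the cost, which would erase the gain from randomization. We let each strategy spend only an amount that is small relative to every surviving proof of the opposite value. When this rule blocks both strategies, a third procedure breaks the deadlock. On a tree with $n$ leaves, the resulting ratio is at most
\[
\Bigl(\sqrt{(\mu+1)/2}+n^{1/4}\Bigr)^2 .
\]
Every tree has $\mu\ge\sqrt n$. Our bound shows that the optimal ratio is $(\tfrac12+o(1))\mu$ whenever $\mu/\sqrt n\to\infty$. We also show that this case is typical: on any sequence of binary trees with $n\to\infty$, it covers all but a vanishing fraction of the assignments of AND and OR to the gates.

Finally, we give a strategy with ratio $(1+1/d)\mu/2$ when every gate has at least $d$ children. Taking $d=2$ improves Laber's bound to $3\mu/4$ for all trees.

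These results fall short of a complete solution. For trees that have $\mu=O(\sqrt n)$ and contain gates of bounded fan-in, we know only that the leading constant lies between $1/2$ and $3/4$. The complete binary tree with alternating gates is such a tree.

\paragraph{Related Literature.}
The closest work is \citet{laber}, whose strategy combines randomization near the leaves with the deterministic balancing rule of \citet{charikar}. Our $3\mu/4$ strategy follows the same plan. It uses independent uniform thresholds, a device familiar from scheduling \citep{goemans}. \citet{cl2011} determine the optimal deterministic ratio for every monotone Boolean function. The randomized problem for a single gate is solved by \citet{condon}; see also \citet{angelopoulos}. The polyhedron behind that case, and behind the implementability criterion of \citet{auster}, is the scheduling polyhedron of \citet{queyranne}.

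Several of our ingredients are classical. Reading one whole proof per round, so that all proofs of the opposite value shrink, is due to \citet{blum}, \citet{hartmanis} and \citet{tardos}. Our target vector solves a convex program of the kind used for traffic equilibria \citep{beckmann}. Paying for several leaves in equal installments is the local-ratio method \citep{baryehuda}, and \citet{cl2005} use such payments for priced functions. What we add is a lottery that makes each round pay for itself with the exact constant, and a way to combine the two certification strategies at lower-order cost.

A separate literature counts the absolute number of queries needed to evaluate a formula \citep{saks,bendaniel}, without comparing it with the cheapest proof of the given input. That comparison does appear in work on explorable uncertainty, where the value of randomization is also studied \citep{megow,halldorsson,ghasemi}.

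\section{Setting}\label{sec:setting}

An \emph{AND/OR tree} is a rooted tree whose leaves are distinct Boolean variables, indexed by $[n]=\{1,\ldots,n\}$, and whose other nodes are AND or OR gates with at least two children. It computes a monotone function $f:\{0,1\}^n\to\{0,1\}$. Reading variable $i$ costs $c_i\ge0$, and costs are known. For a vector $x$ and a set $S$, we write $x(S)=\sum_{i\in S}x_i$.

A \emph{minterm} is a minimal set of variables that forces $f=1$ when all of them equal $1$. A \emph{maxterm} is a minimal set that forces $f=0$ when all of them equal $0$. Every minterm meets every maxterm, since otherwise both values could be forced at once. Let
\[
k:=\text{largest size of a minterm},\qquad
\ell:=\text{largest size of a maxterm},\qquad
\mu:=\max\{k,\ell\}.
\]
At an OR gate, a minterm is a minterm of one child, and a maxterm is a union of one maxterm from each child. Thus $k$ is the maximum and $\ell$ the sum of the children's values. At an AND gate the roles are reversed. Induction gives $n\le k\ell$, and hence $\mu\ge\sqrt n$.

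\paragraph{Strategies and payoffs.}
A strategy reads variables one at a time until the observed values determine $f$. It may randomize but never errs. The input $z\in\{0,1\}^n$ is chosen without seeing the strategy's random choices. The benchmark $\OPT(z)$ is the cost of the cheapest minterm consisting of ones if $f(z)=1$, and of the cheapest maxterm consisting of zeros if $f(z)=0$. A strategy has \emph{ratio} $\rho$ if
\begin{equation}\label{eq:ratio}
\E[\text{cost on }z]\le\rho\cdot\OPT(z)
\end{equation}
for every $z$. Let $\gamma(f)$ be the supremum, over cost vectors, of the best ratio of a randomized strategy. The corresponding deterministic quantity equals $\mu$ \citep{charikar}.

\paragraph{Certification.}
Define $\gamma_1(f)$ in the same way, but require \eqref{eq:ratio} only when $f(z)=1$. Define $\gamma_0(f)$ by requiring it only when $f(z)=0$. The strategy must still read a proof. Clearly $\gamma(f)\ge\max\{\gamma_0(f),\gamma_1(f)\}$.

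\paragraph{Partial information.}
After some variables have been read, the \emph{residual function} is obtained by substituting their values. It is either constant or again an AND/OR tree, possibly a single leaf. A minterm of $f$ is \emph{live} if none of its variables has been found to be $0$. A maxterm is live if none has been found to be $1$. Let $L_1$ and $L_0$ be the costs of the cheapest live minterm and the cheapest live maxterm, counting variables already read. Both are finite while $f$ is undetermined, neither ever decreases, and
\begin{equation}\label{eq:lower}
L_{f(z)}\le\OPT(z).
\end{equation}

\section{Analysis and Main Results}\label{sec:analysis}

We begin with one gate, where the factor of one half is easiest to see, and then turn to general trees.

\paragraph{A single gate.}
Let $f$ be the OR of $n$ variables with positive costs, read in a random order. Removing all ones except the cheapest leaves $\OPT$ unchanged and can only prolong the search. It is therefore enough to control the expected cost $E_i$ when variable $i$ is the only one. \citet{auster} show that a lottery over orders generates $(E_i)$ if and only if
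\[
\sum_{i\in S}c_iE_i\ \ge\ \frac12\Bigl(c(S)^2+\sum_{i\in S}c_i^2\Bigr)
\qquad\text{for all }S\subseteq[n],
\]
with equality at $S=[n]$. By the Cauchy--Schwarz inequality, the target $E_i=(n+1)c_i/2$ satisfies all these inequalities. Because the right-hand side is supermodular, the target can be lowered to an implementable vector. This recovers the known ratio $(n+1)/2$. Our proofs follow the same two steps, a target and its implementation, but do not rely on this criterion.

\paragraph{General trees.}
Suitable prices embed a single gate in any tree. This gives the known lower bound.

\begin{lemma}[Needle in the haystack]\label{lem:needle}
Every AND/OR tree satisfies $\gamma_1(f)\ge(\ell+1)/2$ and $\gamma_0(f)\ge(k+1)/2$. Hence $\gamma(f)\ge(\mu+1)/2$.
\end{lemma}

The single-gate argument cannot simply be repeated at each gate. It needs to know the price of each child, whereas the price of proving a subtree depends on values that have not yet been read. We work with whole proofs instead.

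\subsection{Certifying a Known Value}\label{sec:certify}

\begin{theorem}\label{thm:certify}
Every AND/OR tree satisfies
\[
\gamma_1(f)=\frac{\ell+1}{2}
\qquad\text{and}\qquad
\gamma_0(f)=\frac{k+1}{2}.
\]
\end{theorem}

The strategy for true inputs, which we call $\mathcal A_1$, proceeds in rounds. In each round it draws a minterm of the residual function at random and reads it. Exchanging AND with OR and $0$ with $1$ gives a strategy $\mathcal A_0$ for false inputs.

\paragraph{Outline of the proof.}
Suppose all maxterms have at most $w$ variables, and let $C$ be a cheapest proof of a true input. We give the evaluator a budget of $(w+1)c(C)/2$. A round releases part of this budget in two ways. The minterm she reads meets every maxterm, so $w$ falls by one. It may also contain part of $C$, which she need not read again. If it contains variable $i$ with probability $x_i$, the expected amount released is $\frac12\sum_{i\in C}c_i(1+wx_i)$. The expected cost is $\sum_ic_ix_i$. We need one lottery for which the first quantity covers the second, whatever $C$ is.

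The first step identifies the vectors that can be implemented. Let
\[
\mathcal P:=\{x\in\mathbb R_+^n:\ x(Q)\ge1\text{ for every maxterm }Q\}.
\]

\begin{lemma}[Implementability]\label{lem:implement}
For every $x\in\mathcal P$ there is a random minterm $P$ with $\Pr(i\in P)\le x_i$ for all $i$.
\end{lemma}

The second step chooses the target.

\begin{lemma}[Equalization]\label{lem:equalize}
Suppose all costs are positive and every maxterm has at most $w$ variables. Let $x$ minimize
\[
\Psi(x):=\sum_i c_i\Bigl(x_i+\frac w2x_i^2\Bigr)
\]
over $\mathcal P$. Then there is a random minterm $P$ with $\Pr(i\in P)=x_i$ for all $i$, and
\begin{equation}\label{eq:round}
\sum_i c_ix_i\ \le\ \frac12\sum_{i\in C}c_i(1+wx_i)
\qquad\text{for every minterm }C.
\end{equation}
\end{lemma}

The gradient of $\Psi$ has entries $c_i(1+wx_i)$. At the minimum, the right-hand side of \eqref{eq:round} is therefore the same for all minterms that the lottery uses, and no smaller for the others. The adversary gains nothing by moving the proof. Theorem~\ref{thm:certify} follows by induction on $w$.

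\subsection{Evaluating an Unknown Value}\label{sec:evaluate}

We now return to the original problem.

\begin{theorem}\label{thm:main}
Every AND/OR tree with $n$ leaves satisfies
\[
\frac{\mu+1}{2}\ \le\ \gamma(f)\ \le\
\min\left\{\left(\sqrt{\frac{\mu+1}{2}}+n^{1/4}\right)^{2},\ \frac{k+\ell}{2}+1\right\}.
\]
\end{theorem}

The second upper bound comes from running $\mathcal A_1$ and $\mathcal A_0$ side by side. It is useful when $k$ and $\ell$ are far apart and gives nothing when they are equal. The first bound does not have this limitation.

\paragraph{Outline of the proof.}
Fix a parameter $h>0$. We let $\mathcal A_1$ continue only while its spending stays below $hL_0$, and $\mathcal A_0$ only while its spending stays below $hL_1$. By \eqref{eq:lower}, the strategy that pursues the wrong value wastes at most $h\cdot\OPT$.

When both strategies are blocked, we take a \emph{separating step}. Each variable has an account $a_i$, initially zero and changed only by these steps. A step is defined as follows.
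\begin{enumerate}
\item[(a)] If some unread variable costs at most $L_0/\sqrt n$, read it.
\item[(b)] Otherwise, let $S$ be the set of unread variables in a cheapest live maxterm. Add $\delta=\min_{i\in S}(c_i-a_i)$ to the account of every variable in $S$, and read a variable in $S$ with $a_i=c_i$.
\end{enumerate}

\begin{lemma}[Separation]\label{lem:separate}
Suppose separating steps are taken while $f$ is undetermined, interleaved with arbitrary other readings. Their total cost is at most $\sqrt n\,(L_0+L_1)$, where $L_0$ and $L_1$ are evaluated just before the last of these steps.
\end{lemma}

Cheap proofs of both values therefore cannot survive much spending on separation. On a true input, a separating step is taken only when $hL_0$ is below the spending that $\mathcal A_1$ requests. Up to a term $\sqrt n\cdot\OPT$, separation then costs at most a fraction $\sqrt n/h$ of what $\mathcal A_1$ would spend alone. Balancing this against the waste $h\cdot\OPT$ gives the theorem.

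\subsection{A Bound in Terms of Fan-In}\label{sec:fanin}

Theorem~\ref{thm:main} is weak when $\mu$ is close to $\sqrt n$. The next result does not depend on $n$.

\begin{theorem}\label{thm:fanin}
Suppose $n\ge2$ and every gate has at least $d\ge2$ children. Then
\[
\gamma(f)\le\Bigl(1+\frac1d\Bigr)\frac{\mu}{2}.
\]
In particular, $\gamma(f)\le3\mu/4$ for every AND/OR tree with at least two leaves.
\end{theorem}

The strategy is recursive. At an OR gate, a child with a single minterm has a known price and can be treated as one box. It is opened at a time drawn uniformly between zero and that price. Every other child is advanced steadily, at a spending rate equal to the size of its largest maxterm. AND gates are treated symmetrically. The two rules do not interfere, because an OR gate has to finish all its children on a false input, whatever the order.

\section{Comparative Statics}\label{sec:statics}

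We next ask how the value of randomization depends on the form of the tree.

\subsection{Longer proofs and wider gates}

Dividing the first upper bound in Theorem~\ref{thm:main} by the lower bound gives
\begin{equation}\label{eq:relative}
1\ \le\ \frac{\gamma(f)}{(\mu+1)/2}\ \le\ \left(1+\sqrt{\frac{2\sqrt n}{\mu}}\right)^2.
\end{equation}
Together with Theorem~\ref{thm:fanin}, this yields the following.

\begin{corollary}\label{cor:half}
Along any sequence of AND/OR trees in which either $\mu/\sqrt n$ or the smallest fan-in tends to infinity, $\gamma(f)/\mu\to1/2$.
\end{corollary}

In both limits, randomization removes exactly half of the deterministic ratio.

\subsection{Typical trees}

The first condition in Corollary~\ref{cor:half} can fail only for special arrangements of the gates. Let $b:=\log_2(3/2)>0.58$.

\begin{proposition}\label{prop:typical}
Fix any rooted binary tree with $n$ leaves. Label its gates AND or OR independently and uniformly at random. For every $\varepsilon>0$,
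\[
\Pr\bigl(\mu\le\varepsilon n^{b}\bigr)\le e\,\varepsilon .
\]
Consequently, with probability at least $1-e\,n^{-0.04}$,
\[
\gamma(f)=\Bigl(\frac12+O(n^{-0.02})\Bigr)\mu,
\]
where the implied constant is absolute.
\end{proposition}

Only the gates are random here. The shape of the tree is arbitrary, and the prices and the input are chosen adversarially after the gates are known.

\section{Discussion and Robustness}\label{sec:discussion}

\subsection{Beyond Trees}

Theorems~\ref{thm:certify} and~\ref{thm:main} use the tree structure only through Lemma~\ref{lem:implement}. They therefore extend to networks. Take a directed or undirected graph with $n$ edges and distinct vertices $s$ and $t$, where $t$ is reachable from $s$. Each edge is either working or broken and has an inspection cost. Let $f$ indicate whether a working path leads from $s$ to $t$. Now $k$ is the largest number of edges in a simple $s$--$t$ path, and $\ell$ is the largest size of a minimal $s$--$t$ cut. AND/OR trees correspond to series-parallel networks.

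\begin{corollary}\label{cor:network}
Theorems~\ref{thm:certify} and~\ref{thm:main} hold for $s$--$t$ connectivity in every network.
\end{corollary}

For example, the complete graph on $N$ vertices has $\ell=\lfloor N^2/4\rfloor$ and $k=N-1$. Its optimal randomized ratio is $N^2/8+O(N^{3/2})$.

\subsection{Computation}

Given the ability to sample from explicit distributions, all our strategies for trees run in polynomial time. A round of $\mathcal A_1$ need not minimize $\Psi$, because the analysis uses only a lottery whose marginals satisfy \eqref{eq:round}.

Such a lottery can be found by linear programming, with variables $x_v\ge0$ and $D_v$ for each node $v$. At a leaf $i$, require $D_i=c_i(1+wx_i)$. At an OR gate, require that $x_v$ be the sum of the children's $x$-values and that $D_v$ be at most each child's $D$-value. At an AND gate, require that $x_v$ equal each child's $x$-value and that $D_v$ be the sum of the children's $D$-values. At the root, require $x_v=1$ and $D_v\ge2\sum_ic_ix_i$. Lemma~\ref{lem:equalize} shows that this system is feasible. Any solution satisfies \eqref{eq:round} and is implemented by choosing children of OR gates in proportion to their $x$-values. Finally, $L_0$ and $L_1$ are computed in one pass over the tree.

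\subsection{The Remaining Case}

When $\mu=O(\sqrt n)$, our bound on the cost of separation is of the same order as the cost of certification. To reach $\mu/2$ in this regime, a strategy would presumably have to make each reading serve both certification problems. The recursive strategy of Theorem~\ref{thm:fanin} does so. Its loss arises at small gates: an OR of two leaves has ratio $3/2$ with $\ell=2$, and the analysis carries the resulting factor $3/4$ up to the root. We do not know whether $\gamma(f)=(\mu+1)/2$ for every tree.

\section{Conclusion}

A single needle in a haystack is the hardest instance of certifying any priced AND/OR tree. For almost all trees, it is also asymptotically the hardest instance of evaluating one. Randomization then halves the deterministic competitive ratio, and on every tree with at least two leaves it saves at least a quarter. The open case is now confined to trees that contain small gates and whose proofs are about as short as the number of leaves permits.

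\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:needle}}

Let $Q$ be a maxterm with $\ell$ variables. Give cost $1$ to the variables in $Q$ and cost $0$ to all others. Set every variable outside $Q$ to $1$. Set one uniformly random variable of $Q$ to $1$ and the rest of $Q$ to $0$.

By the minimality of $Q$, each such input is true. Every minterm meets $Q$, so every proof contains the unique one in $Q$. Hence $\OPT=1$, and every strategy must read that variable. Until it does, the answers it receives do not depend on where that variable is. A deterministic strategy therefore reads $Q$ in a fixed order until it succeeds, and pays at least $(\ell+1)/2$ on average. Averaging over the random choices of a randomized strategy shows that it pays at least this much on one of the $\ell$ inputs. The bound on $\gamma_0$ is symmetric.
\qed

\subsection{Proof of Lemma~\ref{lem:implement}}

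For each node $v$, let $m(v)$ be the minimum of $x(Q)$ over the maxterms $Q$ of the subtree at $v$. Then $m(i)=x_i$ at a leaf. At an OR gate, $m(v)$ is the sum of the children's values, and at an AND gate it is their minimum. At the root, $m\ge1$.

Select nodes from the top down, starting with the root. At a selected AND gate, select all children. At a selected OR gate $v$, select exactly one child, choosing $u$ with probability $m(u)/m(v)$. Every selected node has $m>0$, so the procedure is well defined. The selected leaves form a minterm.

We claim that each node $v$ is selected with probability at most $m(v)$. This holds at the root. A child $u$ of an AND gate $v$ is selected with probability at most $m(v)\le m(u)$. A child $u$ of an OR gate $v$ is never selected if $m(v)=0$. Otherwise it is selected with probability at most $m(v)\cdot m(u)/m(v)=m(u)$. The claim at the leaves is the lemma.
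\qed

\subsection{Proof of Lemma~\ref{lem:equalize}}

The set $\mathcal P$ is nonempty and closed, and $\Psi$ is continuous and coercive. Hence a minimizer $x$ exists.

\medskip
\noindent\textbf{Step 1: Exact marginals.}
Lemma~\ref{lem:implement} gives a random minterm with marginal vector $x'\le x$. Every minterm meets every maxterm, so $x'\in\mathcal P$. Since $\Psi$ is strictly increasing in each coordinate on $\mathbb R^n_+$, we have $x'=x$.

\medskip
\noindent\textbf{Step 2: Multipliers.}
Let $g_i:=c_i(1+wx_i)$. The constraints defining $\mathcal P$ are linear, so the Karush--Kuhn--Tucker conditions hold. They give numbers $y_Q\ge0$, one for each maxterm, such that
\begin{align}
g_i&\ge\sum_{Q\ni i}y_Q, &&\text{with equality if }x_i>0,\label{eq:kkt1}\\
x(Q)&=1 &&\text{if }y_Q>0.\label{eq:kkt2}
\end{align}
Put $\Lambda:=\sum_Qy_Q$. For every minterm $C$, \eqref{eq:kkt1} gives
\begin{equation}\label{eq:lambda}
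\sum_{i\in C}g_i\ \ge\ \sum_Qy_Q\,|Q\cap C|\ \ge\ \Lambda .
\end{equation}

\medskip
\noindent\textbf{Step 3: Accounting.}
By the equality case of \eqref{eq:kkt1},
\[
\sum_ic_ix_i=\sum_ig_i\,\frac{x_i}{1+wx_i}
=\sum_Qy_Q\sum_{i\in Q}\frac{x_i}{1+wx_i}.
\]
We have $(1+wx_i)^2\ge4wx_i$. For every $Q$ with $y_Q>0$, \eqref{eq:kkt2} and $|Q|\le w$ therefore give
\[
\sum_{i\in Q}\frac{x_i}{1+wx_i}
\le\sum_{i\in Q}\frac{1+wx_i}{4w}
=\frac{|Q|+w}{4w}
\le\frac12 .
\]
Thus $\sum_ic_ix_i\le\Lambda/2$. Together with \eqref{eq:lambda}, this proves \eqref{eq:round}.
\qed

\subsection{Proof of Theorem~\ref{thm:certify}}

By Lemma~\ref{lem:needle} and symmetry, it suffices to construct a strategy with ratio $(\ell+1)/2$ on true inputs.

\medskip
\noindent\textbf{Step 1: Residual maxterms.}
Let $g$ be a monotone function. Suppose that reading a set $R$ leaves a nonconstant residual function $g'$. We show that every maxterm $Q'$ of $g'$ equals $Q\setminus R$ for some maxterm $Q$ of $g$.

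Let $Z\subseteq R$ be the set of zeros that were read. Setting $Q'\cup Z$ to $0$ and all other variables to $1$ gives $g=0$. Hence $Q'\cup Z$ contains a maxterm $Q$ of $g$. Since $Q\cap R\subseteq Z$, setting $Q\setminus R$ to $0$ forces $g'=0$. As $Q\setminus R\subseteq Q'$ and $Q'$ is minimal, the two sets are equal.

It follows that reading variables never increases the largest size of a maxterm. If $R$ is a minterm of $g$, then $R$ meets $Q$, so that size falls by at least one.

\medskip
\noindent\textbf{Step 2: The strategy.}
The strategy $\mathcal A_1$ first reads all variables of cost zero and sets $w=\ell$. While the residual function is nonconstant, it applies Lemma~\ref{lem:equalize} to that function with the current $w$, reads the random minterm $P$, and lowers $w$ by one. It stops as soon as $f$ is determined. By Step 1, every maxterm at the start of a round has at most $w$ variables. A nonconstant function has a nonempty maxterm, so there are at most $\ell$ rounds on any input.

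\medskip
\noindent\textbf{Step 3: The cost.}
Fix a true input. Consider a point between rounds with parameter $w$, and let $C$ be a set of unread ones that forces the residual function to equal $1$. We prove by induction on $w$ that the expected remaining cost is at most $(w+1)c(C)/2$.

If the residual function is constant, nothing more is paid. This covers $w=0$. Otherwise we may shrink $C$ to a minterm of the residual function. After the round, $C\setminus P$ forces the new residual function to equal $1$. By the induction hypothesis and \eqref{eq:round}, the expected remaining cost is at most
\begin{align*}
\E\Bigl[c(P)+\frac w2\,c(C\setminus P)\Bigr]
&=\sum_ic_ix_i+\frac w2\sum_{i\in C}c_i(1-x_i)\\
&\le\frac12\sum_{i\in C}c_i(1+wx_i)+\frac w2\sum_{i\in C}c_i(1-x_i)
=\frac{w+1}{2}\,c(C).
\end{align*}
Take $w=\ell$ and let $C$ be the unread part of a cheapest proof. The expected cost is at most $(\ell+1)\OPT/2$.
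\qed

\subsection{Proof of Lemma~\ref{lem:separate}}

Write $L_0^*$ and $L_1^*$ for the values just before the last separating step. Each step of type (a) costs at most $L_0^*/\sqrt n$, and there are at most $n$ of them. Their total cost is at most $\sqrt n\,L_0^*$.

Now consider a step of type (b). The set $S$ is nonempty, since otherwise the live maxterm would consist of known zeros and $f$ would be determined. Each variable in $S$ costs more than $L_0/\sqrt n$, while $c(S)\le L_0$. Hence $|S|\le\sqrt n$, and the step adds at most $\sqrt n\,\delta$ to the accounts. No account ever exceeds the cost of its variable, and a variable read in such a step has a full account. These steps therefore cost at most $\sqrt n\sum\delta$, where the sum runs over all steps of type (b).

It remains to show that $\sum\delta\le L_1^*$. Let $P$ be a cheapest live minterm just before the last step. It was also live at every earlier time. In each step of type (b), $P$ shares a variable with the chosen live maxterm. That variable is known neither to be $0$ nor to be $1$, so it is unread and belongs to $S$. Thus each such step adds at least $\delta$ to $a(P)$, and
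\[
\sum\delta\le a(P)\le c(P)=L_1^* .
\]
Adding the costs of the two types of steps proves the lemma.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound is Lemma~\ref{lem:needle}.

For the upper bounds, simulate $\mathcal A_1$ and $\mathcal A_0$, each as if it were running alone. Each is told only the answers to its own queries and is charged for all of them, even when the answer is already known. The real cost is at most the total charge. The quantities $L_0$ and $L_1$ are computed from all readings. We stop when all readings together determine $f$. Until then, each simulation has a next query.

Fix the input and the random choices of both simulations. For $j\in\{0,1\}$, let $X_j$ be the cost of a complete run of $\mathcal A_j$. Let $X_j^+$ be its charge so far plus the cost of its next query. Then $X_j^+\le X_j$ at all times.

\paragraph{The first bound.}
Put $m:=(\mu+1)/2$ and $h:=\sqrt m\,n^{1/4}$. While $f$ is undetermined, apply the first of these rules that is available:
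\begin{enumerate}
\item If $X_1^+\le hL_0$, make the next query of $\mathcal A_1$.
\item If $X_0^+\le hL_1$, make the next query of $\mathcal A_0$.
\item Take a separating step.
\end{enumerate}
Each rule is applied at most $n$ times, so the strategy terminates.

Let $j=f(z)$. The charge to $\mathcal A_j$ is at most $X_j$. If $\mathcal A_{1-j}$ makes any query, its total charge is at most the value of $hL_j$ just before its last query. By \eqref{eq:lower}, this is at most $h\cdot\OPT$.

If a separating step is taken, then $\mathcal A_j$ is blocked just before the last such step. At that time,
\[
L_{1-j}<\frac{X_j^+}{h}\le\frac{X_j}{h}
\qquad\text{and}\qquad
L_j\le\OPT .
\]
By Lemma~\ref{lem:separate}, the separating steps cost at most $\sqrt n\,(X_j/h+\OPT)$. The total cost is therefore at most
\[
\Bigl(1+\frac{\sqrt n}{h}\Bigr)X_j+(h+\sqrt n)\,\OPT .
\]
Theorem~\ref{thm:certify} gives $\E X_j\le m\cdot\OPT$. The ratio is thus at most
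\[
m+\frac{m\sqrt n}{h}+h+\sqrt n
=m+2\sqrt m\,n^{1/4}+\sqrt n
=\bigl(\sqrt m+n^{1/4}\bigr)^2 .
\]

\paragraph{The second bound.}
Put $m_1:=(\ell+1)/2$ and $m_0:=(k+1)/2$. Always advance a simulation that minimizes $X_i^+/m_i$. With $j=f(z)$, the charge to $\mathcal A_{1-j}$ is at most $m_{1-j}X_j/m_j$. The total cost is at most $(m_0+m_1)X_j/m_j$. By Theorem~\ref{thm:certify}, its expectation is at most $(m_0+m_1)\OPT$, and $m_0+m_1=(k+\ell)/2+1$.
\qed

\subsection{Proof of Theorem~\ref{thm:fanin}}

Put $\theta:=(d+1)/(2d)$, so that $1/2<\theta<1$. For a node $v$, let $k_v$, $\ell_v$ and $\OPT_v$ refer to the subtree at $v$, and let $c(v)$ be the total cost of its leaves. We construct a strategy $\mathcal B_v$ for this subtree whose cost $X_v$ satisfies
\begin{equation}\label{eq:induction}
\E X_v\le
\begin{cases}
\max\{1,\theta\ell_v\}\,\OPT_v &\text{if $v$ is true},\\
\max\{1,\theta k_v\}\,\OPT_v &\text{if $v$ is false}.
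\end{cases}
\end{equation}
Since $n\ge2$ implies $\mu\ge2$ and $\theta\mu>1$, the theorem follows at the root. At a leaf, $\mathcal B_v$ reads the variable. By symmetry, it remains to treat an OR gate $v$.

\paragraph{Construction.}
Call a child $u$ \emph{simple} if $\ell_u=1$. Its subtree then contains no OR gate, so its only minterm consists of all its leaves. Run the strategies of the children with independent random choices, and attach a time to each of their queries:
\begin{itemize}
\item If $u$ is simple, draw an independent $U_u$ uniformly from $[0,1]$. All queries of $\mathcal B_u$ receive the time $U_u\,c(u)$.
\item If $u$ is not simple, a query that brings the spending of $\mathcal B_u$ to $y$ receives the time $y/\ell_u$.
\end{itemize}
Within each child, times are nondecreasing. Among the children that have not finished, $\mathcal B_v$ always makes a next query with the smallest time. It stops when one child is found true or all are found false.

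\paragraph{False inputs.}
All children are false and run to completion. Hence $X_v=\sum_uX_u$ and $\OPT_v=\sum_u\OPT_u$. Since $k_u\le k_v$ for every child, \eqref{eq:induction} follows.

\paragraph{True inputs.}
Choose a true child $u^*$ with $\OPT_{u^*}=\OPT_v$. Let $T$ be the time of the last query in a complete run of $\mathcal B_{u^*}$. Every query made by $\mathcal B_v$ has time at most $T$.

A child $u\ne u^*$ that is not simple spends at most $\ell_uT$. A simple child $u\ne u^*$ spends at most $c(u)$, and spends nothing unless $U_uc(u)\le T$. As $U_u$ is independent of $T$, its expected spending given $T$ is at most $T=\ell_uT$. Since $\ell_v=\sum_u\ell_u$, we obtain
\begin{equation}\label{eq:or}
\E X_v\le\E X_{u^*}+(\ell_v-\ell_{u^*})\,\E T .
\end{equation}

If $u^*$ is not simple, then $T=X_{u^*}/\ell_{u^*}$ and $\theta\ell_{u^*}>1$. The induction hypothesis gives $\E T\le\theta\,\OPT_v$. The right-hand side of \eqref{eq:or} equals $\ell_v\E T$, which is at most $\theta\ell_v\OPT_v$.

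If $u^*$ is simple, then $X_{u^*}=c(u^*)=\OPT_v$ and $\E T=\OPT_v/2$. The right-hand side of \eqref{eq:or} equals $(\ell_v+1)\OPT_v/2$. The gate has at least $d$ children, so $\ell_v\ge d$, which is equivalent to $(\ell_v+1)/2\le\theta\ell_v$. This proves \eqref{eq:induction}.
\qed

\subsection{Proof of Proposition~\ref{prop:typical}}

Define numbers $M_v$ from the shape of the tree alone. At a leaf, $M_v=1$. At a gate, name the children $p$ and $q$ so that $M_p\ge M_q$, and set $M_v=M_p+M_q/2$.

Define random variables $Y_v$ as follows. At a leaf, $Y_v=1$. At a gate, $Y_v=Y_p+Y_q$ if the gate is OR, and $Y_v=Y_p$ if it is AND. Then $Y_v$ is the size of a maxterm of the subtree at $v$. Writing $M$ and $Y$ for the values at the root, we have $\mu\ge Y$.

\medskip
\noindent\textbf{Step 1: $M\ge n^b$.}
The function $(y+1)^b-y^b$ is decreasing and equals $1/2$ at $y=1$. Hence
\[
(n_1+n_2)^b\le n_1^b+\tfrac12n_2^b
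\qquad\text{whenever }n_1\ge n_2>0 .
\]
Also, $M_v$ is at least the value of either child plus half the value of the other. Induction gives $M\ge n^b$.

\medskip
\noindent\textbf{Step 2: The lower tail.}
We show by induction that $\E e^{-tY_v}\le1/(1+tM_v)$ for all $t\ge0$. At a leaf, this is $e^{-t}\le1/(1+t)$. At a gate, put $A=tM_p$ and $B=tM_q$. The label of the gate and the two subtrees are independent, so
\[
\E e^{-tY_v}
\le\frac1{1+A}\cdot\frac12\Bigl(1+\frac1{1+B}\Bigr)
=\frac{1+B/2}{(1+A)(1+B)}
\le\frac1{1+A+B/2}.
\]
The last inequality is equivalent to $B^2/4\le AB/2$, which holds because $B\le A$.

Take $t=1/(\varepsilon M)$. By Step 1 and Markov's inequality,
\[
\Pr(\mu\le\varepsilon n^b)
\le\Pr(Y\le\varepsilon M)
\le e\,\E e^{-tY}
\le\frac{e}{1+1/\varepsilon}
\le e\,\varepsilon .
\]
With $\varepsilon=n^{-0.04}$, we obtain $\mu>n^{0.54}$ with probability at least $1-e\,n^{-0.04}$. The second assertion then follows from \eqref{eq:relative}.
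\qed

\subsection{Proof of Corollary~\ref{cor:network}}

The proofs of Lemmas~\ref{lem:needle} and~\ref{lem:separate} apply to every nonconstant monotone function. Those of Lemma~\ref{lem:equalize} and Theorems~\ref{thm:certify} and~\ref{thm:main} need, in addition, only that Lemma~\ref{lem:implement} hold for every nonconstant residual function. We verify this for connectivity.

Let $x\ge0$ satisfy $x(Q)\ge1$ for every maxterm $Q$ of the residual function. Delete the edges known to be broken. Give capacity $1$ to each edge known to work, and capacity $x_i$ to each unread edge $i$. An $s$--$t$ cut that contains an edge known to work has capacity at least $1$. Any other cut consists of unread edges and contains a maxterm of the residual function, so it too has capacity at least $1$.

By the max-flow min-cut theorem, there is an $s$--$t$ flow of value $1$ within these capacities. Decompose it into simple paths, discarding cycles. This gives a random path that uses each unread edge $i$ with probability at most $x_i$. The unread edges of the path force the residual function to equal $1$, so they contain a minterm. Choosing such a minterm gives the required lottery.
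\qed

\end{document}
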